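\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newdefinition{remark}[theorem]{Remark}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{conjecture}[theorem]{Conjecture}
\newdefinition{notation}[theorem]{Notation}

\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Corrected Beiter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd primes $p<q<r$, let $A(pqr)$ denote the height of the
cyclotomic polynomial $\Phi_{pqr}(x)$. After disproving Sister
Beiter's conjecture that $A(pqr)\leqslant\frac{p+1}{2}$, Gallot and
Moree conjectured that $A(pqr)\leqslant\frac{2}{3}p$. Zhao and Zhang
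found a proof by an intricate case analysis, whose details were
completed by Juran, Moree, Riekert, Schmitz and V\"ollmecke. We give a
short self-contained proof. Its main step shows that a threefold
sumset and three translates of another set are disjoint modulo $p$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
For a positive integer $n$, consider the cyclotomic polynomial
$$\Phi_{n}(x)=\prod_{\zeta}(x-\zeta)=\sum_{i}c_{i}x^{i}\in\mathbb{Z}[x],$$
where $\zeta$ runs over the roots of unity of exact order $n$.
\begin{definition}
The height of $\Phi_{n}$ is $A(n)=\max_{i}|c_{i}|$.
\end{definition}
The height depends only on the set of odd primes dividing $n$, and it
equals $1$ if there are at most two of them. So the first interesting
case is the ternary one, $n=pqr$ with $p<q<r$ odd primes. The
following identities are all that we need to know about cyclotomic
polynomials.
\begin{proposition}\label{basic}
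For distinct primes $p,q,r$,
$$\Phi_{pq}(x)=\frac{(1-x)(1-x^{pq})}{(1-x^{p})(1-x^{q})},\qquad
\Phi_{pqr}(x)=\frac{\Phi_{pq}(x^{r})}{\Phi_{pq}(x)}.$$
\end{proposition}
\begin{proof}
Apply M\"obius inversion to $x^{n}-1=\prod_{d\mid n}\Phi_{d}(x)$.
\end{proof}

Let $M(p)$ be the maximum of $A(pqr)$ over all primes $r>q>p$. Bang
\cite{Bang} showed that $M(p)\leqslant p-1$, and M\"oller
\cite{Moller} that $M(p)\geqslant\frac{p+1}{2}$. Beiter \cite{Beiter}
conjectured that $M(p)\leqslant\frac{p+1}{2}$, and later proved
$M(p)\leqslant p-\lfloor\frac{p}{4}\rfloor$ \cite{Beiter2}. Gallot and
Moree \cite{Gallot} refuted her conjecture for all $p\geqslant 11$.
They also showed that $\liminf M(p)/p\geqslant\frac{2}{3}$, and put
forward the following replacement.
\begin{conjecture}[(Corrected Beiter conjecture)]
Every odd prime $p$ satisfies $M(p)\leqslant\frac{2}{3}p$.
\end{conjecture}
Zhao and Zhang obtained this bound under a congruence condition on $q$
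and $r$ in \cite{Zhao}, and in general in the preprint \cite{Zhao2}.
Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{Juran} supplied
the many details omitted there, and we know of no other complete
proof. Besides a long case analysis, it uses the coefficient bounds of
Bzd\c{e}ga \cite{Bzdega}, reduction theorems of Kaplan \cite{Kaplan}
and of Bachman and Moree \cite{BM}, Dirichlet's theorem, and the
values of $M(p)$ for $p\leqslant 7$.

The proof below needs none of these results, but it does borrow ideas.
Lemma~\ref{formula} is a form of Kaplan's coefficient formula
\cite{Kaplan}, combined with the classical description of $\Phi_{pq}$
(see \cite{Lam}). Lemma~\ref{easy} is a known bound of Bachman
\cite{Bachman}, in the signed form found in \cite{Bzdega}. The count
of special classes in Lemma~\ref{count}, and the substance of Steps 1
and 2 of the main proof, come from \cite{Zhao,Zhao2}. We prove all of
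this from scratch.

What is new is the way the special classes are bounded. Zhao and Zhang
reflect classes in one extremal special class, and then distinguish
cases according to its position. We use all the sums
$v_{1}+v_{2}-v_{3}$ at once. A large coefficient is at most
$\frac{1}{2}(p+|L|+|H|)$ for two sets $L,H$ of special classes, and we
show that $L+L-L$ and three translates of $H$ are disjoint modulo $p$.
Hence $3|L|-2+3|H|\leqslant p$, which accounts for the constant
$\frac{2}{3}$. A counterexample would require equality throughout, and
this turns out to force $p=4$.

\section{Main theorem}
Let $p,q,r$ be distinct odd primes. Their relative sizes will play no
role.
\begin{notation}
Let $a,b$ be the integers in $(0,\frac{p}{2})$ with $aq\equiv\pm1$ and
$br\equiv\pm1\pmod{p}$. Interchanging $q$ and $r$ if necessary, we
assume $a\leqslant b$. A \emph{class} is a residue class modulo $p$,
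and we represent the classes by
$$V=\{-a,\ldots,p-a-1\}.$$
We write $[P]$ for $1$ or $0$ according as $P$ is true or false. Two
real numbers are congruent modulo $p$ if their difference lies in
$p\mathbb{Z}$, and $\|\xi\|$ is the distance from $\xi$ to
$p\mathbb{Z}$.
\end{notation}
\begin{definition}
Given a real number $\gamma$, put
$$d(v,y)=[y<a]-[v<0],\qquad D(v,y)=d(v,y)\,[v+y<\gamma]$$
for $v\in V$ and $y\in\mathbb{R}$. Extend both functions to all
integers $v$ with period $p$.
\end{definition}
\begin{lemma}\label{formula}
Every coefficient of $\Phi_{pqr}$ is, up to sign, of the form
$$T=\sum_{v\in V}\bigl(D(v,y_{v})-D(v+b,y_{v})\bigr),$$
where $\gamma$ and the $p$-periodic sequence $y_{v}\in(0,p)$ have the
following properties.

(A) For all $v$, we have $y_{v}\neq a$ and
$\gamma-y_{v}\notin\mathbb{Z}$.

(B) There are real numbers $\eta,\theta$, an integer $\rho=\pm qr$,
and integers $j_{v}\in[0,p-1]$ such that, for all $v$,
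$$j_{v}\equiv j_{0}+\rho v,\qquad y_{v}\equiv\eta+\theta j_{v}\pmod{p}.$$
\end{lemma}
\begin{proof}
Write $a'p-aq=\varepsilon=\pm1$ with $0<a'<q$. For integers
$0\leqslant u<q$ put $y(u)=p(u+\frac{1}{2})/q$. Since $\frac{p}{2}>1$,
we have $y(u)<a$ if $u<a'$, and $y(u)>a$ otherwise. Summing geometric
series gives
\begin{align*}
F(x)&:=\sum_{v\in V}\sum_{u=0}^{q-1}d(v,y(u))\,x^{vq+up}\\
&=(1-x^{pq})\,\frac{x^{-aq}(1-x^{a'p})-(x^{-aq}-1)}{(1-x^{p})(1-x^{q})}
=\frac{1-x^{\varepsilon}}{1-x}\,\Phi_{pq}(x).
\end{align*}
By Proposition~\ref{basic}, the series
$$\frac{F(x^{r})}{\Phi_{pq}(x)}
=F(x^{r})\sum_{j=0}^{p-1}(x^{j}-x^{j+q})\sum_{i\geqslant0}x^{ipq}$$
is therefore $\Phi_{pqr}(x)$ or $-x^{-r}\Phi_{pqr}(x)$. Write
$m=vq+up$. As $j+q<pq$, the coefficient of $x^{n}$ in this series is
$$\sum_{j=0}^{p-1}\sum_{v,u}d(v,y(u))\,[mr\leqslant n]\,
\bigl([mr\equiv n-j]-[mr\equiv n-j-q]\bigr),$$
with congruences modulo $pq$. Take
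$\gamma=(\lfloor n/r\rfloor+\frac{p+1}{2})/q$. Then $mr\leqslant n$ is
equivalent to $v+y(u)<\gamma$, and $q(\gamma-y(u))$ is never an
integer.

For each $j$, each of the two congruences has exactly one solution.
Since $bqr\equiv\pm q\pmod{pq}$, the two solutions have the form
$(v,u)$ and $(v+b,u)$, in an order independent of $j$, where the first
coordinate is read modulo $p$. Here
$$(vq+up)r\equiv n'-j\pmod{pq}$$
for a fixed $n'\in\{n,n-q\}$. Modulo $p$ this says $j\equiv n'-qrv$,
so each class $v$ arises from exactly one $j=j_{v}$. Modulo $q$ it
says that $u$ is an affine function of $j$. Thus the numbers
$y_{v}=y(u)$ satisfy (A) and (B), and the coefficient is $\pm T$.
\end{proof}

From now on we fix such a sum $T$.
\begin{lemma}\label{easy}
We have $-b\leqslant T\leqslant p-b$.
\end{lemma}
\begin{proof}
It suffices to show that, for $y\neq a$, the difference
$D(v,y)-D(v+b,y)$ lies in $\{0,1\}$ when $0\leqslant v<p-b$, and in
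$\{0,-1\}$ when $p-b\leqslant v<p$. If $y<a$, this holds because
$D(0,y),\ldots,D(p-1,y)$ is a nonincreasing sequence of ones and
zeros. If $y>a$, this sequence has values in $\{0,-1\}$ and vanishes
for $v<p-a$. Since $a\leqslant b<p-a$, the difference is then
$-D(v+b,y)$ in the first range and $D(v,y)$ in the second.
\end{proof}

This settles the case $3b\geqslant p$. For the other case we replace
$D$ by $\sigma=2D-d$. For $v\in V$ and $y\notin\{a,\gamma-v\}$,
\begin{equation}\label{sigma}
\sigma(v,y)=\begin{cases}
\sgn(\gamma-v-y)&\text{if } v\geqslant0\text{ and }y<a,\\
\sgn(v+y-\gamma)&\text{if } v<0\text{ and }y>a,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By (A), the excluded values of $y$ will not occur.
\begin{definition}
Let $G(v)=\sigma(v,y_{v})-\sigma(v,y_{v-b})$, and call the class $v$
\emph{special} if $G(v)=2$. Put
\begin{align*}
L&=\{v\in V: v\geqslant0,\ G(v)=2\},\\
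H&=\{w\in V: w<0,\ G(w)=2,\ G(w-b)\geqslant1,\ G(w+b)\geqslant1\}.
\end{align*}
For $-b\leqslant w<0$, the \emph{triple} of $w$ is the set of classes
$\{w-b,w,w+b\}$.
\end{definition}
From \eqref{sigma} we read off
\begin{align}
0<y_{v}<\gamma-v<y_{v-b}<a&\qquad(v\in L),\label{L}\\
a<y_{w-b}<\gamma-w<y_{w}<p&\qquad(w\in H).\label{H}
\end{align}
In particular $L\subset(\gamma-a,\gamma)$. So $|L|\leqslant a$, and
clearly $|H|\leqslant a$.
\begin{lemma}\label{count}
If $3b<p$, then the triples are pairwise disjoint, and
$$2T-p=\sum_{v\in V}(G(v)-1)\leqslant|L|+|H|.$$
\end{lemma}
\begin{proof}
The triples partition the integers in $[-2b,b)$, which are distinct
modulo $p$. Next, $T=\sum_{v}(D(v,y_{v})-D(v,y_{v-b}))$, while the
same sum with $d$ in place of $D$ is
$\sum_{v}([y_{v}<a]-[y_{v-b}<a])=0$. Hence $\sum_{v}G(v)=2T$.

Finally, $G-1$ equals $1$ on special classes and is at most $0$
elsewhere. A special class outside $L\cup H$ is negative, and its
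triple contains a class with $G-1\leqslant-1$. As the triples are
disjoint, the inequality follows.
\end{proof}

\begin{theorem}[(Corrected Beiter conjecture)]
For all odd primes $p<q<r$, the height of $\Phi_{pqr}$ satisfies
$A(pqr)\leqslant\frac{2}{3}p$.
\end{theorem}
\begin{proof}
We keep the notation above, relabelling $q$ and $r$ so that
$a\leqslant b$. Suppose that $|T|>\frac{2}{3}p$ for some $T$ as in
Lemma~\ref{formula}. By Lemma~\ref{easy}, $T$ is positive and $3b<p$.
Thus $3T\geqslant2p+1$, and Lemma~\ref{count} gives
\begin{equation}\label{lower}
3|L|+3|H|\geqslant6T-3p\geqslant p+2.
\end{equation}
Since $|L|,|H|\leqslant a<\frac{p}{3}$, neither set is empty. All
congruences below are modulo $p$ unless stated otherwise.

\bigskip
\textbf{Step 1.} \emph{There are two kinds of classes.}

Let $0<k<p$ satisfy $k\equiv\rho b$, so that $k\equiv\pm q$. By (B),
$$j_{v}-j_{v-b}=\begin{cases}k-p&\text{if }j_{v}<k,\\
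k&\text{if }j_{v}\geqslant k,\end{cases}$$
and the residue of $y_{v}-y_{v-b}$ depends only on which of these two
kinds $v$ belongs to. By \eqref{L} and \eqref{H}, this difference lies
in $(-a,0)$ on $L$ and in $(0,p-a)$ on $H$. These intervals are
disjoint modulo $p$, so all of $L$ is of one kind and all of $H$ is of
the other.

Replacing every $j_{v}$ by $p-1-j_{v}$ preserves (B), changes $k$ to
$p-k$, and exchanges the two kinds. So we may assume that there are
$s\in(0,a)$ and $t\in(0,p-a)$ with
\begin{equation}\label{kinds}
y_{v}-y_{v-b}\equiv\begin{cases}-s&\text{if }j_{v}<k,\\
t&\text{if }j_{v}\geqslant k,\end{cases}
\end{equation}
and that $j_{v}<k$ and $y_{v-b}=y_{v}+s$ for all $v\in L$. By
\eqref{L}, every $v\in L$ then satisfies
\begin{align}
y_{v}&\in(0,a-s),& \gamma-v-y_{v}&\in(0,s),\label{near1}\\
a-y_{v-b}&\in(0,a-s),& v+y_{v-b}-\gamma&\in(0,s).\label{near2}
\end{align}

\bigskip
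\textbf{Step 2.} \emph{The triple of a class in $H$.}

Let $w\in H$ and $\delta=\gamma-w$, and put
$$z_{0}=y_{w-2b},\quad z_{1}=y_{w-b},\quad z_{2}=y_{w},\quad
z_{3}=y_{w+b}+p.$$
Then $a<z_{1}<\delta<z_{2}<p$ by \eqref{H}. The classes $w-b$ and
$w+b$ have the nonnegative representatives $w-b+p$ and $w+b$ in $V$,
so $\sigma(w-b,z_{1})=\sigma(w+b,z_{2})=0$. The conditions
$G(w\pm b)\geqslant1$ therefore mean that $\sigma(w-b,z_{0})=-1$ and
$\sigma(w+b,y_{w+b})=1$, that is,
\begin{equation}\label{ends}
\delta-(p-b)<z_{0}<a,\qquad p<z_{3}<\min\{p+a,\ \delta+p-b\}.
\end{equation}
Hence $z_{1}-z_{0}$, $z_{2}-z_{1}$ and $z_{3}-z_{2}$ all lie in
$(0,p-a)$. By \eqref{kinds} they all equal $t$, and
$j_{w-2b},j_{w-b},j_{w},j_{w+b}$ is an arithmetic progression in
$[0,p-1]$ with difference $k$. Thus
\begin{equation}\label{index}
k\leqslant j_{w-b}<p-2k,\qquad 2k\leqslant j_{w}<p-k,\qquad
3k\leqslant j_{w+b}<p.
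\end{equation}
Moreover, $2z_{1}=z_{0}+z_{2}$ and $2z_{2}=z_{1}+z_{3}$, so
\eqref{ends} gives
$$a<z_{1}<\frac{p+a}{2}<z_{2}<p,\qquad
\delta-z_{1},\ z_{2}-\delta\in\Bigl(0,\frac{p-b}{2}\Bigr).$$
Since $3a\leqslant3b<p$, it follows that
\begin{align}
\|z_{1}\|&>a,& \|\delta+b-z_{1}\|&>a,\label{far1}\\
\|a-z_{2}\|&>a,& \|z_{2}+b-\delta\|&>a.\label{far2}
\end{align}

\bigskip
\textbf{Step 3.} \emph{The set of integers
$K=\{v_{1}+v_{2}-v_{3}:v_{1},v_{2},v_{3}\in L\}$ does not meet the
triple of any $w\in H$.}

Let $v=v_{1}+v_{2}-v_{3}\in K$ and $J=j_{v_{1}}+j_{v_{2}}-j_{v_{3}}$.
Then $j_{v}\equiv J$ and $-k<J<2k$. We compare this with
\eqref{index}.

\medskip
\textbf{Case 1.} $v\equiv w$. Then $0<j_{v}-J<p$, which is impossible.

\medskip
\textbf{Case 2.} $v\equiv w-b$. Then $|j_{v}-J|<p$, so $j_{v}=J$. By
(B), $z_{1}=y_{v}\equiv y_{v_{1}}+y_{v_{2}}-y_{v_{3}}$. Applying
\eqref{near1} to $v_{1},v_{2},v_{3}$, we get
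$$\|z_{1}\|<2(a-s),\qquad\|\delta+b-z_{1}\|=\|\gamma-v-y_{v}\|<2s.$$
The two bounds add up to $2a$, contrary to \eqref{far1}.

\medskip
\textbf{Case 3.} $v\equiv w+b$. Then $0<j_{v}-J<2p$, so $j_{v}=J+p$
and
$$j_{v-b}=J+p-k=j_{v_{1}-b}+j_{v_{2}-b}-j_{v_{3}-b}.$$
By (B), $z_{2}=y_{v-b}\equiv y_{v_{1}-b}+y_{v_{2}-b}-y_{v_{3}-b}$. Now
\eqref{near2} gives
$$\|a-z_{2}\|<2(a-s),\qquad\|z_{2}+b-\delta\|=\|v+y_{v-b}-\gamma\|<2s,$$
contrary to \eqref{far2}.

\bigskip
\textbf{Step 4.} \emph{Counting.}

Let $e=\max L-\min L<a$. The set $K$ lies in $(-a,p)$ and has diameter
$3e<p$, so its elements are distinct modulo $p$. It contains
$(L-e)\cup L\cup(L+e)$, which has $3|L|-2$ elements. By Step 3,
$$3|L|-2+3|H|\leqslant|K|+3|H|\leqslant p.$$
Comparing with \eqref{lower}, we see that equality holds here and in
Lemma~\ref{count}. In particular,
\begin{equation}\label{K}
K=(L-e)\cup L\cup(L+e),
\end{equation}
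and every class either meets $K$ or lies in the triple of an element
of $H$.

\bigskip
\textbf{Step 5.} \emph{Equality forces $p=4$.}

We first claim that $H=\{-b,\ldots,-1\}$. If some $w$ in this range is
not in $H$, then all three classes of its triple meet $K$. As
$K\subset(-a,p)$, the set $K$ contains $w+b$, $w-b+p$, and one of $w$,
$w+p$. In particular $e>0$. By \eqref{K}, the image of $L$ in
$\mathbb{Z}/e\mathbb{Z}$ is closed under $v_{1}+v_{2}-v_{3}$, so it is
a coset of a subgroup, and $K$ is an arithmetic progression. Its
difference divides both $b$ and $p-2b$, so it is $1$. Hence $K$
contains $p-b+1$ consecutive integers. Such a set meets every triple,
which contradicts Step 3 and proves the claim.

It follows that $a=b$ and $K=\{b,\ldots,p-2b-1\}$. Every special class
now lies in $L\cup H$, so equality in Lemma~\ref{count} gives $G=1$ on
all other classes.

Next we claim that $b\in L$. Note that $b,2b\in V$, and that $y_{0}<a$
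by \eqref{ends} with $w=-b$. So $\sigma(b,y_{0})\neq0$. If
$b\notin L$, then $G(b)=1$ forces $\sigma(b,y_{0})=-1$ and
$\sigma(b,y_{b})=0$. This means that $\gamma<b+y_{0}<2b$ and
$y_{b}>a$. But then $G(2b)=\sigma(2b,y_{2b})\leqslant0$, a
contradiction.

Therefore $\min L\leqslant b=\min K=\min L-e$, so $e=0$, $K=\{b\}$ and
$p=3b+1$. By \eqref{index}, none of the $k$ classes with $j_{v}<k$
lies in the triple of an element of $H$. They all meet $K$, so $k=1$.
Thus $q\equiv\pm1$, whence $b=a=1$ and $p=4$. This contradiction
proves the theorem.
\end{proof}

\begin{remark}
If the formulas of Proposition~\ref{basic} are taken as definitions,
the proof uses only that $p,q,r\geqslant3$ are pairwise coprime and
$p\neq4$. So the bound $\frac{2}{3}p$ also holds for the ternary
inclusion-exclusion polynomials of Bachman \cite{Bachman2} when
$p\neq4$. The exception is necessary: for $(p,q,r)=(4,11,13)$, the
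coefficient of $x^{154}$ is $-3$.
\end{remark}

\end{document}
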